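\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}

\newcommand{\E}{\mathbb{E}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\lcx}{\leq_{\text{\rm cx}}}
\newcommand{\gcx}{\geq_{\text{\rm cx}}}
\newcommand{\lst}{\leq_{\text{\rm st}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newdefinition{remark}[theorem]{Remark}
\newdefinition{example}[theorem]{Example}
\newdefinition{definition}[theorem]{Definition}
\newproof{proof}{Proof}
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}

\title{The range of the Muirhead inequality for convex orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
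A.\ Komisarski and T.\ Rajba proved a Muirhead inequality in the convex order for stochastically ordered distributions. They later extended it under sufficient conditions on the distributions and on the convolution polynomials. We give conditions that are both necessary and sufficient. First, we characterize all convolution polynomial inequalities that hold for stochastically ordered distributions. Among them is a reverse Muirhead inequality, whose best constant we find for every vector of exponents. We determine exactly for which degrees and numbers of variables every such inequality is a sum of elementary ones. Then we drop the stochastic ordering. For two wide classes of distributions with bounded support, one discrete and one continuous, the Muirhead inequality holds in all large degrees if, and only if, distinct distributions have distinct means and their moment generating functions meet only at the origin.
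\end{abstract}

\end{frontmatter}

\section{Introduction}

For $k\geq2$ and integers $p_1\geq\dots\geq p_k\geq0$, let
\[
M_p(x_1,\dots,x_k)=\frac1{k!}\sum_\pi x_{\pi(1)}^{p_1}\cdots x_{\pi(k)}^{p_k},
\]
where $\pi$ runs over the permutations of $[k]=\{1,\dots,k\}$. We call $p_1+\dots+p_k$ the degree of $p$, and we omit trailing zeros of $p$. We write $p\prec q$ if $p$ and $q$ have equal degrees and $p_1+\dots+p_m\leq q_1+\dots+q_m$ for all $m$.

Throughout, $\mu=(\mu_1,\dots,\mu_k)$ is a tuple of probability distributions on $\R$ with finite first moments and distribution functions $F_1,\dots,F_k$. For a real polynomial $R$, the signed measure $R(\mu)$ is obtained by reading products as convolutions, and $\mu^{(p)}=M_p(\mu)$. The usual stochastic order and the convex order are denoted by $\lst$ and $\lcx$. Our starting point is a theorem of A.\ Komisarski and T.\ Rajba.

\begin{theorem}[\cite{KR18}]\label{th:KR}
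If $\mu_1\lst\dots\lst\mu_k$, then
\begin{equation}\label{eq:Muir}
\mu^{(p)}\lcx\mu^{(q)}\quad\text{whenever }p\prec q.
\end{equation}
\end{theorem}

For two binomial distributions and $(1,1)\prec(2,0)$, this is the inequality for Bernstein polynomials conjectured by I.\ Ra\c{s}a and proved by J.\ Mrowiec, T.\ Rajba and S.\ W\k{a}sowicz \cite{MRW}; see also U.\ Abel \cite{Abel}. The strongest extension of Theorem~\ref{th:KR} known to us is in \cite{KR19}. It says that $P(\mu)\lcx Q(\mu)$ provided that
\begin{equation}\label{eq:pair}
(F_i-F_j)*(F_i-F_j)\geq0\quad\text{for all }i,j,
\end{equation}
and
\begin{equation}\label{eq:cert}
Q-P=\sum_{i<j}(x_i-x_j)^2R_{ij},\quad\text{where all }R_{ij}\text{ have non-negative coefficients.}
\end{equation}
For $k=2$, condition \eqref{eq:pair} is also necessary for \eqref{eq:Muir}. We show that for three distributions \eqref{eq:pair} is no longer necessary, and that \eqref{eq:cert} misses inequalities that hold for all stochastically ordered distributions. Our aim is to find the exact conditions.

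In Section 2, we characterize all pairs $P,Q$ that may replace $M_p,M_q$ in Theorem~\ref{th:KR}. In each degree, the criterion is an explicit finite system of linear conditions on the coefficients (Theorem~\ref{th:crit}).

In Section 3, we prove that, under the hypothesis of Theorem~\ref{th:KR}, every $p$ of degree $n$ satisfies
\[
\mu^{(n)}-\mu^{(p)}\lcx\bigl(p_2+2p_3+\dots+(k-1)p_k\bigr)\bigl(\mu^{(n)}-\mu^{(n-1,1)}\bigr),
\]
and that the constant is always the best possible (Theorem~\ref{th:rev}). If $p_3>0$, then \eqref{eq:cert} does not give this inequality with any constant.

In Section 4, we ask whether every valid homogeneous inequality of degree $n$ is a non-negative combination of those given by the forms $(x_{i+1}-x_i)(x_{j+1}-x_j)x^\gamma$. This is so exactly when $k=2$, or $n=2$, or $n=3$ and $k\leq4$ (Theorem~\ref{th:Hilb}). The question is related to the work of M.\ Meyer and B.\ Strulovici \cite{MS}. Our test functions are symmetrizations of their convex-modular functions, and our admissible functionals correspond to symmetric supermodular functions. They showed that the two associated orders agree in dimension two and differ in higher dimensions, and they studied binary variables separately. Thus the new cases of Theorem~\ref{th:Hilb} are those with $k,n\geq3$.

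Section 5 contains the main result (Theorem~\ref{th:main}). For two classes of distributions with bounded support, it gives a condition on moment generating functions that is equivalent to the validity of \eqref{eq:Muir} in all large degrees. This condition is strictly weaker than \eqref{eq:pair}. For the usual stochastic order, related effects of repeated convolution and of added noise were studied in \cite{AN,PST}. Our sufficiency proof does not cover arbitrary distributions. The closing examples show that neither the restriction on the degree nor the restriction on the supports can simply be deleted.

\section{Inequalities for arbitrary convolution polynomials}

For a finite signed measure $\sigma$ with a finite absolute first moment, let
\[
U_\sigma(y)=\int(x-y)_+\,\sigma(dx).
\]
Then $U_\sigma''=\sigma$ in the sense of distributions. We write $\sigma\gcx0$ if $\sigma(\R)=\int x\,\sigma(dx)=0$ and $U_\sigma\geq0$, and we write $\sigma\lcx\sigma'$ if $\sigma'-\sigma\gcx0$. For probability distributions this is the convex order (\cite{SS}, Section 3.A). The relation $\mu_i\lst\mu_j$ means that $F_i\geq F_j$.

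\begin{definition}
A tuple $\mu$ is a \emph{chain} if $\mu_1\lst\dots\lst\mu_k$. A polynomial $R$ is \emph{valid} if $R(\mu)\gcx0$ for every chain. The cone of valid forms (homogeneous polynomials) of degree $n\geq2$ is denoted by $\V_{k,n}$.

For $1\leq i<k$ let $d_i=x_{i+1}-x_i$. The forms $d_id_jx^\gamma$, where $x^\gamma=x_1^{\gamma_1}\cdots x_k^{\gamma_k}$ and possibly $i=j$, are called \emph{elementary}. The convex cone generated by the elementary forms of degree $n$ is denoted by $\K_{k,n}$.
\end{definition}

We put $h_i=F_i-F_{i+1}$ and $\mu^\gamma=\mu_1^{*\gamma_1}*\dots*\mu_k^{*\gamma_k}$. The next lemma is the bilinear version of an identity from \cite{KR19}.

\begin{lemma}\label{lm:U}
If $R=d_id_jx^\gamma$, then for every tuple $\mu$ the measure $R(\mu)$ has mass $0$ and first moment $0$, and $U_{R(\mu)}=h_i*h_j*\mu^\gamma$. In particular, $\K_{k,n}\subset\V_{k,n}$.
\end{lemma}

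\begin{proof}
The first claim holds because $R(\mu)$ has two convolution factors of mass $0$. The functions $h_i$ are bounded and integrable, and $h_i'=\mu_i-\mu_{i+1}$. Hence both sides of the identity are continuous, tend to $0$ at $+\infty$, and have second derivative $R(\mu)$. So they coincide. For a chain, all $h_i$ are non-negative.\qed
\end{proof}

If $p\prec q$, then $q$ is reached from $p$ by steps that replace two exponents $a\geq b\geq1$ by $a+1$ and $b-1$ (see \cite{KR18}). Since
\[
x^{a+1}y^{b-1}+x^{b-1}y^{a+1}-x^ay^b-x^by^a=(x-y)^2(xy)^{b-1}\sum_{r=0}^{a-b}x^ry^{a-b-r},
\]
we have, as observed in \cite{KR19},
\begin{equation}\label{eq:MK}
M_q-M_p=\sum_{i<j}(x_i-x_j)^2R_{ij}\in\K_{k,n}.
\end{equation}
Here the $R_{ij}$ are forms of degree $n-2$ with non-negative coefficients, and all of them are non-zero if $p\neq q$. Membership in $\K_{k,n}$ follows from $x_j-x_i=d_i+\dots+d_{j-1}$.

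\begin{definition}
A real $n\times k$ matrix $t=(t_{ai})$ is \emph{monotone} if its rows are non-decreasing. For a word $w\in[k]^n$ let $S_t(w)=t_{1w_1}+\dots+t_{nw_n}$. A form of degree $n$ is uniquely written as $R=\sum_wr_wx_{w_1}\cdots x_{w_n}$, with $r_w$ invariant under rearrangements of $w$. We put
\[
f_t(R)=\sum_{w\in[k]^n}r_w\,S_t(w)_+ .
\]
\end{definition}

\begin{theorem}\label{th:crit}
Let $R$ be a real polynomial in $k$ variables with homogeneous components $R_n$. Then $R$ is valid if, and only if, $R_0=R_1=0$ and, for every $n\geq2$,
\begin{equation}\label{eq:crit}
\nabla R_n(1,\dots,1)=0\quad\text{and}\quad f_t(R_n)\geq0\ \text{ for all monotone $n\times k$ matrices }t.
\end{equation}
It suffices to check \eqref{eq:crit} for the finitely many such matrices with integer entries of absolute value at most $n^{nk/2}$.
\end{theorem}

\begin{proof}
Write $\mathbf1=(1,\dots,1)$. If $r_w$ are the coefficients of $R_n$, then $\sigma_t=\sum_wr_w\delta_{S_t(w)}$ has mass $R_n(\mathbf1)$ and first moment $\frac1n\sum_{a,i}t_{ai}\partial_iR_n(\mathbf1)$. By Euler's identity, both vanish when $\nabla R_n(\mathbf1)=0$.

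Assume \eqref{eq:crit}. We have $U_{\sigma_t}(y)=f_{t'}(R_n)$, where $t'$ is obtained by subtracting $y$ from the first row of $t$. Thus $\sigma_t\gcx0$ for all monotone $t$. Given a chain $\mu$, let $t_{ai}=F_i^{-1}(V_a)$, where $V_1,\dots,V_n$ are independent and uniform on $(0,1)$. This random matrix is monotone, and $R_n(\mu)=\E\sigma_t\gcx0$. This proves sufficiency.

Now let $R$ be valid. We first separate the degrees. Let $r(x)=R(x,\dots,x)$. The chain $(\delta_1,\dots,\delta_1)$ gives $r'(1)=0$. For $\nu=\frac12(\delta_{-1}+\delta_1)$ we have $U_{r(\nu)}\geq0$ and
\[
2\int U_{r(\nu)}(y)\,dy=\int x^2\,r(\nu)(dx)=r'(1)=0.
\]
Hence $r(\nu)=0$, so $r(\cosh s)=0$ for all $s$. Therefore $R_n(\mathbf1)=0$ for every $n\geq0$.

Let $\mu$ be a chain with finite supports, and let $m_n$ be the first moment of $R_n(\mu)$. Then $\sum_nm_n=0$. The function $U_n=U_{R_n(\mu)}$ equals $m_n$ near $-\infty$ and $0$ near $+\infty$. Translating every $\mu_i$ by $T$, we obtain
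\[
\sum_nU_n(y-nT)\geq0\qquad(y,T\in\R).
\]
Taking $y=(j-\frac12)T$ and $T\to\pm\infty$ gives $\sum_{n\geq j}m_n\geq0$ and $\sum_{n<j}m_n\geq0$ for every $j$. So all $m_n$ vanish. Taking $y=y_0+nT$ and $T\to\infty$ then gives $U_n(y_0)\geq0$. For chains of point masses, $m_n=0$ says that $\nabla R_n(\mathbf1)$ is orthogonal to all non-decreasing vectors. Hence $\nabla R_n(\mathbf1)=0$, and in particular $R_1=0$.

Fix $n\geq2$ and a monotone matrix $t$. Choose $b_1,\dots,b_n$ linearly independent over $\mathbb Q$, and consider the chain $\mu_i=\frac1n\sum_{a=1}^n\delta_{t_{ai}+Tb_a}$. Then
\[
R_n(\mu)=n^{-n}\sum_{a\in[n]^n}\sigma_{t[a]}*\delta_{T(b_{a_1}+\dots+b_{a_n})},
\]
where $t[a]$ consists of the rows of $t$ numbered $a_1,\dots,a_n$. Each $U_{\sigma_{t[a]}}$ has compact support. So for large $T$, only the permutations $a$ contribute to $U_{R_n(\mu)}$ at the point $T(b_1+\dots+b_n)$. The value there is $n!\,n^{-n}f_t(R_n)$, which proves \eqref{eq:crit}.

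Finally, the hyperplanes $S_t(w)=0$, $t_{ai}=t_{a,i+1}$ and $t_{ai}=0$ divide the set of monotone matrices into pointed polyhedral cones. On each of them $t\mapsto f_t(R_n)$ is linear, so it is enough to test their extreme rays. Such a ray solves $nk-1$ independent equations whose coefficient vectors are integral and have length at most $\sqrt n$. By Cramer's rule and Hadamard's inequality, it contains a non-zero integer point with entries bounded by $n^{nk/2}$.\qed
\end{proof}

For distributions that are pairwise comparable but listed in an unknown order, one applies the theorem to each permutation of the variables of $R$.

\section{The reverse Muirhead type inequality}

\begin{definition}
A linear functional $f$ on the forms of degree $n$ is \emph{admissible} if it is non-negative on all elementary forms. Its \emph{support} $\supp f$ is the set of elementary forms on which it is positive.
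\end{definition}

The cone $\K_{k,n}$ is finitely generated. Hence $R\in\K_{k,n}$ if, and only if, $f(R)\geq0$ for all admissible $f$.

\begin{lemma}\label{lm:squeeze}
Let $f$ be admissible, and define a linear functional $g$ by $g(x^\gamma)=\sum_i\frac{\gamma_i}nf(x_i^n)-f(x^\gamma)$. For every linear order $\lhd$ on $[k]$ and every monomial $x^\gamma$ of degree $n$,
\[
g(x^\gamma)\leq\sum_{m\lhd l}\gamma_l\,g(x_m^{n-1}x_l).
\]
\end{lemma}

\begin{proof}
We have $g(x_i^n)=0$, and $g=-f$ on elementary forms. Hence $g(d_sx^\eta)$ does not increase when a factor of $x^\eta$ is replaced by a variable with a larger index. Put $D_s(m)=g(d_sx_m^{n-1})$. From
\[
0=g(x_{s+1}^n-x_s^n)=\sum_{r=0}^{n-1}g(d_sx_s^rx_{s+1}^{n-1-r})
\]
we get $D_s(m)\geq0$ for $m\leq s$, and $D_s(m)\leq0$ for $m>s$. Say that $s$ separates $m$ and $l$ if $\min(m,l)\leq s<\max(m,l)$. By telescoping,
\begin{equation}\label{eq:tele}
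g(x_m^{n-1}x_l)=\sum_{s\text{ separates }m,l}|D_s(m)|.
\end{equation}

For $i\leq j$, let $X_{ij}$ arise from $x^\gamma$ by replacing $x_l$ with $x_i$ for $l<i$, and with $x_j$ for $l>j$. We start at $X_{1k}=x^\gamma$ and shorten the interval $[i,j]$ one step at a time. If $i<j$, let $m$ be the $\lhd$-first element of $\{1,\dots,i\}\cup\{j,\dots,k\}$.

If $m\leq i$, put $s=j-1$ and replace the factors $x_j$ by $x_{j-1}$, one by one. All indices involved are at least $m$, so
\[
g(X_{ij})-g(X_{i,j-1})\leq\sum_{l\geq j}\gamma_l|D_s(m)|.
\]
If $m\geq j$, put $s=i$ and replace the factors $x_i$ by $x_{i+1}$. All indices involved are at most $m$, so
\[
g(X_{ij})-g(X_{i+1,j})\leq\sum_{l\leq i}\gamma_l|D_s(m)|.
\]
In either case, $g$ decreases by at most the sum of $\gamma_l|D_s(m)|$ over all pairs $m\lhd l$ separated by $s$. The procedure uses each $s\in[k-1]$ once and ends at some $x_i^n$, where $g$ vanishes. Summing over $s$ and using \eqref{eq:tele} completes the proof.\qed
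\end{proof}

\begin{theorem}\label{th:rev}
Let $p$ have degree $n\geq2$, and let $c(p)=\sum_{r=1}^k(r-1)p_r$. Then
\[
c(p)\bigl(M_{(n)}-M_{(n-1,1)}\bigr)-\bigl(M_{(n)}-M_p\bigr)\in\K_{k,n}.
\]
Consequently, if $\mu_1,\dots,\mu_k$ are pairwise comparable in the usual stochastic order, then
\begin{equation}\label{eq:rev}
\mu^{(n)}-\mu^{(p)}\lcx c(p)\bigl(\mu^{(n)}-\mu^{(n-1,1)}\bigr).
\end{equation}
For every $k$ and $p$, the constant $c(p)$ is the smallest possible.
\end{theorem}

\begin{proof}
Let $f$ be admissible, and let $g$ be as in Lemma~\ref{lm:squeeze}. Then $g(M_q)=f(M_{(n)}-M_q)$ for every $q$ of degree $n$. The lemma, with the order $\pi(1)\lhd\dots\lhd\pi(k)$, gives
\[
g\bigl(x_{\pi(1)}^{p_1}\cdots x_{\pi(k)}^{p_k}\bigr)\leq\sum_{r<s}p_s\,g\bigl(x_{\pi(r)}^{n-1}x_{\pi(s)}\bigr).
\]
Averaging over $\pi$, we obtain $g(M_p)\leq c(p)\,g(M_{(n-1,1)})$. This proves the first claim. Since the polynomials are symmetric, \eqref{eq:rev} follows from Lemma~\ref{lm:U}.

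For the chain $(\delta_{-1},\delta_0,\dots,\delta_0,\delta_1)$ and every $q$ of degree $n$,
\[
\int|x|\,\mu^{(q)}(dx)=\frac2{k(k-1)}\sum_{r<s}(q_r-q_s)=\frac{2n}k-\frac{4c(q)}{k(k-1)}.
\]
Now $c(q)=0$ for $q=(n)$ and $c(q)=1$ for $q=(n-1,1)$. So no smaller constant works in \eqref{eq:rev}.\qed
\end{proof}

\begin{example}
For $p=(1,1,1)$ we get the sharp inequality
\[
\mu^{(2,1)}\lcx\tfrac23\,\mu^{(3)}+\tfrac13\,\mu^{(1,1,1)},
\]
which strengthens $\mu^{(2,1)}\lcx\mu^{(3)}$. It is the convex order counterpart of Schur's inequality (\cite{HLP}, Theorem 80), in which both weights are $\frac12$.
\end{example}

\begin{remark}
Let $p_3>0$. Put $f(x^\gamma)=-1$ if $x^\gamma$ contains at least three distinct variables, and $f(x^\gamma)=0$ otherwise. Then $f$ is non-negative on every form $(x_i-x_j)^2x^\eta$. However, it equals $-1$ on $C(M_{(n)}-M_{(n-1,1)})-(M_{(n)}-M_p)$. So this polynomial has no representation \eqref{eq:cert}, whatever the constant $C$.
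\end{remark}

\section{The Hilbert type theorem}

All the particular inequalities obtained so far come from $\K_{k,n}$, so one may hope that $\V_{k,n}=\K_{k,n}$. As in Hilbert's theorem on non-negative forms and sums of squares, this holds only for binary forms, for quadratic forms, and in exceptional small cases.

Fix a monotone matrix $t$ and write $S=S_t$. By a \emph{pair} we mean two words $(w,w')$ such that $w'$ arises from $w$ by adding $1$ to the letters in two distinct positions $a,b$. The \emph{type} of the pair is $d_{w_a}d_{w_b}\prod_{c\neq a,b}x_{w_c}$. Its \emph{increments} are $\alpha=t_{a,w_a+1}-t_{aw_a}$ and $\beta=t_{b,w_b+1}-t_{bw_b}$. With $s=S(w)$, its second difference is
\[
(s+\alpha+\beta)_+-(s+\alpha)_+-(s+\beta)_++s_+=\min(\alpha,\beta,-s,s+\alpha+\beta)_+ .
\]
We call the pair \emph{crossing} if this number is positive, that is, if $\alpha,\beta>0$ and $S(w)<0<S(w')$.

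For an elementary form $e$, the number $f_t(e)$ is the average of the second differences of the pairs of type $e$. Thus $f_t$ is admissible, and
\begin{equation}\label{eq:cross}
\supp f_t\ \text{ is the set of types of crossing pairs.}
\end{equation}

\begin{lemma}\label{lm:supp}
\begin{enumerate}[\upshape a)]
\item If every non-empty support of an admissible functional contains a non-empty set $\supp f_t$, then $\V_{k,n}=\K_{k,n}$.
\item Let $f$ be admissible and $e\in\supp f$. If no monotone $t$ satisfies $e\in\supp f_t\subset\supp f$, then $\V_{k,n}\neq\K_{k,n}$.
\item If $\V_{k,n}\neq\K_{k,n}$, then $\V_{k',n'}\neq\K_{k',n'}$ for all $k'\geq k$ and $n'\geq n$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Let $f$ be admissible and $\emptyset\neq\supp f_t\subset\supp f$. Subtracting the largest multiple of $f_t$ that keeps $f$ admissible makes the support smaller. By induction, $f$ agrees with a non-negative combination of functionals $f_t$ on the span of the elementary forms. Expansion in the variables $x_1,d_1,\dots,d_{k-1}$ shows that this span consists of all forms with $\nabla R(\mathbf1)=0$. By Theorem~\ref{th:crit}, $f\geq0$ on $\V_{k,n}$.

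b) Let $Z$ be the sum of the elementary forms outside $\supp f$. Then $f_t(e)>0$ implies $f_t(Z)>0$. Theorem~\ref{th:crit} requires only finitely many $t$, so $CZ-e$ is valid for large $C$. But $f(CZ-e)<0$.

c) Let $R\in\V_{k,n}\setminus\K_{k,n}$. The substitution $x_{k+1}=x_k$ shows that $R\in\V_{k+1,n}\setminus\K_{k+1,n}$. The form $x_kR$ is also valid. Suppose that it is a combination of forms $d_id_jx^\gamma$ with positive coefficients. Evaluation at $(k-1,k-2,\dots,0)$ shows that $\gamma_k\geq1$ in each of them. Then $R\in\K_{k,n}$, a contradiction.\qed
\end{proof}

\begin{lemma}\label{lm:43}
$\V_{4,3}=\K_{4,3}$.
\end{lemma}

\begin{proof}
Let $f$ be admissible with non-empty support. Denote its values on
\[
d_1^2x_l,\quad d_1d_2x_l,\quad d_1d_3x_l,\quad d_2^2x_l,\quad d_2d_3x_l,\quad d_3^2x_l
\]
by $A_l,B_l,C_l,D_l,E_l,G_l$, respectively. We use the same symbols for the forms when listing supports. Computing $f$ on $d_1d_2d_3$, $d_2^2d_3$, $d_1d_3^2$ and $d_2d_3^2$ in different ways, we get
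\begin{gather*}
m:=B_4-B_3=C_3-C_2=E_2-E_1,\\
E_2+D_4=E_3+D_3,\qquad C_3+G_2=C_4+G_1,\qquad E_3+G_3=E_4+G_2.
\end{gather*}
The reflection $x_l\mapsto x_{5-l}$, $t_{al}\mapsto-t_{a,5-l}$ preserves the problem and changes the sign of $m$. It exchanges $A_l,B_l,C_l,D_l$ with $G_{5-l},E_{5-l},C_{5-l},D_{5-l}$. So there are three cases.

\emph{Case 1: $m>0$.} The support contains $B_4,C_3,E_2$. By the equations, it contains one of the sets $\{D_3\}$, $\{E_3,G_2\}$, $\{E_3,E_4\}$, and also $C_4$ or $G_1$.

\emph{Case 2: $m=0$ and $C_2=C_3>0$.} The support contains $C_4$ or $G_1$. By reflection, it also contains $C_1$ or $A_4$.

\emph{Case 3: $m=C_2=C_3=0$.} Then $E_1=E_2$. After a reflection, we may assume that one of $C_4,D_3,D_4,E_l,G_l$ is positive. One possibility is $G_4>0$. If $D_3>0$, then the support contains $\{D_3,D_4\}$ or $\{D_3,E_1,E_2\}$. If $G_4=D_3=0$, then $E_3+G_3=E_4+G_2>0$, since otherwise all the listed values vanish. The support then contains one of $\{G_3\}$, $\{E_3,D_4\}$, $\{E_3,E_1,E_2\}$ and one of $\{E_4\}$, $\{G_2,C_4\}$, $\{G_2,G_1\}$.

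Thus, up to reflection, $\supp f$ contains one of the sets below. By \eqref{eq:cross}, each of them is $\supp f_t$ for the matrix with the indicated rows. A single vector stands for three equal rows.
\[
\begin{array}{c|l|l}
\text{Case}&\supp f_t&\text{rows of }t\\\hline
1&B_4\,C_3\,E_2\ D_3\ C_4&(-8,-2,1,4)\\
&B_4\,C_3\,E_2\ D_3\ G_1&(-5,-2,1,4)\\
&B_4\,C_3\,E_2\ E_3\,G_2\ C_4&(-4,-1,0,2)\\
&B_4\,C_3\,E_2\ E_3\,G_2\ G_1&(-2,-1,0,2)\\
&B_4\,C_3\,E_2\ E_3\,E_4\ C_4&(-1,0,0,0),\ (-1,-1,0,0),\ (0,0,0,1)\\
&B_4\,C_3\,E_2\ E_3\,E_4\ G_1&(-1,0,0,0),\ (-1,-1,0,1),\ (-1,-1,0,1)\\\hline
2&C_2\,C_3\ C_1\ C_4&(-1,0,0,0),\ (0,0,0,1),\ (0,0,0,0)\\
&C_2\,C_3\ C_1\ G_1&(-1,0,0,0),\ (0,0,0,1),\ (0,0,0,1)\\
&C_2\,C_3\ A_4\ G_1&(-1,0,0,1)\\\hline
3&G_4&(-2,-2,-2,1)\\
&D_3\ D_4&(-2,-2,1,1)\\
&D_3\ E_1\,E_2&(-2,-2,1,4)\\
&G_3\ E_4&(-4,-4,-1,2)\\
&G_3\ G_2\,C_4&(-4,-1,-1,2)\\
&G_3\ G_2\,G_1&(-1,-1,-1,2)\\
&E_3\,D_4\ E_4&(-2,-2,0,1)\\
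&E_3\,D_4\ G_2\,C_4&(-2,-1,0,1)\\
&E_3\,D_4\ G_2\,G_1&(-1,-1,0,1)\\
&E_3\,E_1\,E_2\ E_4&(-1,-1,0,0),\ (0,0,0,1),\ (0,0,0,0)\\
&E_3\,E_1\,E_2\ G_2\,C_4&(-2,-1,0,0),\ (0,0,0,1),\ (0,0,0,1)\\
&E_3\,E_1\,E_2\ G_2\,G_1&(-1,-1,0,0),\ (0,0,0,1),\ (0,0,0,1)
\end{array}
\]
Lemma~\ref{lm:supp}a now applies.\qed
\end{proof}

\begin{lemma}\label{lm:34}
$\V_{3,4}\neq\K_{3,4}$.
\end{lemma}

\begin{proof}
Let $f(x^\gamma)=(2-\gamma_1)(\gamma_3-1)_+$. For a quadratic monomial $x^\eta$ we have
\[
f(d_1^2x^\eta)=0,\qquad f(d_1d_2x^\eta)=1_{\{\eta_3\geq1\}},\qquad f(d_2^2x^\eta)=\eta_2\,1_{\{\eta_3=0\}}.
\]
So $f$ is admissible. Suppose that $d_1d_2x_1x_3\in\supp f_t\subset\supp f$. Put $\alpha_a=t_{a2}-t_{a1}$ and $\beta_a=t_{a3}-t_{a2}$. After permuting the rows, we have $\alpha_1,\beta_2>0$ and $S(1231)<0<S(2331)$. None of the following pairs is crossing, since their types lie outside $\supp f$.
\begin{enumerate}[\upshape(i)]
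\item $(1221,2321)$. As $S(1221)<0$, we get $S(2321)\leq0$. Hence $\beta_3>0$ and $S(2221)<0$.
\item $(3221,3331)$. As $S(3331)>0$, we get $S(3221)\geq0$. Hence $\beta_1>0$.
\item $(2223,2333)$. As $S(2333)>0$, we get $S(2223)\geq0$. Hence $\alpha_4+\beta_4>0$.
\item $(2221,3222)$. By (i) and (ii), this pair would be crossing if $\alpha_4>0$. Hence $\alpha_4=0$ and $\beta_4>0$.
\item $(2121,3131)$. As $S(2121)<0$, we get $S(3131)\leq0$. But $S(3231)>S(3221)\geq0$, so $\alpha_2>0$.
\item $(1133,2233)$. As $S(2233)>S(2223)\geq0$, we get $S(1133)\geq0$.
\end{enumerate}
Now $S(3122)=S(3121)<S(3131)\leq0$ and $S(3133)>S(1133)\geq0$. So $(3122,3133)$ is a crossing pair of type $d_2^2x_1x_3\notin\supp f$. This is a contradiction, and Lemma~\ref{lm:supp}b applies.\qed
\end{proof}

\begin{lemma}\label{lm:53}
$\V_{5,3}\neq\K_{5,3}$.
\end{lemma}

\begin{proof}
We define $f$ on the cubic monomials in $x_1,d_1,\dots,d_4$ by
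\[
f(d_1d_2d_3)=f(d_1d_2d_4)=1,\quad f(d_1d_3d_4)=f(d_2d_3d_4)=-1,\quad f(x_1d_3d_4)=2,
\]
and by $0$ on the others. Then $f(d_i^2x_l)=0$, and the remaining values $f(d_id_jx_l)$ are
\[
\begin{array}{c|cccccc}
ij&12&13&14&23&24&34\\\hline
l=1&0&0&0&0&0&2\\
l=2&0&0&0&1&1&1\\
l=3&0&1&1&1&1&0\\
l=4&1&1&0&1&0&0\\
l=5&2&0&0&0&0&0
\end{array}
\]
So $f$ is admissible. Suppose that $d_1d_4x_3\in\supp f_t\subset\supp f$. After permuting the rows, the pair $(134,235)$ is crossing. The pair $(124,225)$ is not crossing, and $S(124)<0$. Hence $S(224)<S(225)\leq0$.

Let $T_{ijl}$ be the third mixed difference of $S_+$ on the cube $\{i,i+1\}\times\{j,j+1\}\times\{l,l+1\}$. It is the difference of the second differences on any two opposite faces. Therefore $T_{124}>0$, and $T_{ijl}=0$ whenever two indices coincide.

Fix two of the three indices, in any positions, so that they form one of the sets $\{1,3\}$, $\{1,4\}$, $\{2,3\}$, $\{2,4\}$. The sum of $T$ over the remaining index telescopes to $0$, by the rows $l=1$ and $l=5$ of the table. Only two terms of this sum can be non-zero. Thus
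\[
T_{124}=-T_{134}=T_{132}=-T_{432}=T_{412}=-T_{413}=T_{213}.
\]
From $T_{213}\neq0$ we get $t_{13}>t_{12}$ and $S(334)\geq S(324)>0$. From $T_{124}\neq0$ we get $t_{23}>t_{22}$. So $(224,334)$ is a crossing pair of type $d_2^2x_4\notin\supp f$. This is a contradiction, and Lemma~\ref{lm:supp}b applies.\qed
\end{proof}

\begin{theorem}\label{th:Hilb}
Let $k,n\geq2$. Then $\V_{k,n}=\K_{k,n}$ if, and only if, $k=2$, or $n=2$, or $(k,n)\in\{(3,3),(4,3)\}$.
\end{theorem}

\begin{proof}
If $k=2$, take all rows of $t$ equal to $(0,1)$ and subtract $j+1$ from the first row. Then $\supp f_t=\{d_1^2x_1^{n-2-j}x_2^j\}$. If $n=2$, take $t_{1l}=1_{\{l>i\}}$ and $t_{2l}=1_{\{l>j\}}-1$. Then $\supp f_t=\{d_id_j\}$. In both cases Lemma~\ref{lm:supp}a applies. The other cases follow from Lemmas \ref{lm:43}--\ref{lm:53} and Lemma~\ref{lm:supp}c.\qed
\end{proof}

\section{The Muirhead type inequality without stochastic ordering}

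From now on $\mu$ need not be a chain. We write $L_i(z)=\int e^{zx}\mu_i(dx)$, and $\widehat g(z)=\int e^{zx}g(x)\,dx$ for a function $g$. If all $L_i$ are finite on $\R$, then they are entire, and integration by parts gives
\[
H_{ij}(z):=\widehat{(F_i-F_j)}(z)=\frac{L_j(z)-L_i(z)}z.
\]
In particular, $H_{ij}(0)$ is the difference of the means.

\begin{definition}
The tuple $\mu$ satisfies condition $(M)$ if $H_{ij}$ has no real zero whenever $\mu_i\neq\mu_j$. Equivalently, any two distinct $\mu_i,\mu_j$ have different means and $L_i(s)\neq L_j(s)$ for all real $s\neq0$.
\end{definition}

Condition \eqref{eq:pair} implies $(M)$, because $H_{ij}^2$ is the transform of $(F_i-F_j)*(F_i-F_j)$.

\begin{lemma}\label{lm:nec}
Let $L_1,\dots,L_k$ be finite on $\R$. If \eqref{eq:Muir} holds in all sufficiently large degrees, then $\mu$ satisfies $(M)$.
\end{lemma}

\begin{proof}
Suppose that $\mu_u\neq\mu_v$ and $H_{uv}(s_0)=0$. Reflecting all the distributions if necessary, we may assume that $s_0\geq0$. Let $c_l$ be the value of the entire function $(L_l(z)-1)/z$ at $s_0$. Then $H_{lm}(s_0)=c_m-c_l$, so $c_u=c_v$.

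Choose positive integers $b_l$ such that $b_l<b_m$ exactly when $c_l<c_m$. Let $p$ be the decreasing rearrangement of $(Nb_1,\dots,Nb_k)$. Let $q$ be defined in the same way after replacing the equal entries $Nb_u,Nb_v$ by $Nb_u+1,Nb_v-1$. Then $p\prec q$, so $\sigma=k!(\mu^{(q)}-\mu^{(p)})\gcx0$ for large $N$. For $z$ near $s_0$ with $\operatorname{Re}z>0$, we have
\begin{equation}\label{eq:Psi}
\widehat{U_\sigma}(z)=\frac1{z^2}\int e^{zx}\sigma(dx)=\sum_\pi\frac{H_{\pi(u)\pi(v)}(z)^2}{2L_{\pi(u)}(z)L_{\pi(v)}(z)}\,W_\pi(z),
\end{equation}
where $W_\pi=\prod_lL_{\pi(l)}^{Nb_l}$. The second equality is obtained by averaging the terms that differ by the exchange of $\pi(u)$ and $\pi(v)$.

Put $\varepsilon=N^{-2/3}$, $z_0=s_0+\varepsilon$ and $z_1=z_0+\ii\varepsilon$. Since $U_\sigma\geq0$,
\begin{equation}\label{eq:mod}
|\widehat{U_\sigma}(z_1)|\leq\widehat{U_\sigma}(z_0).
\end{equation}
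Each $\log L_l$ is analytic near $s_0$ and real on the real axis. So $\log|L_l(z_1)|=\log L_l(z_0)+O(\varepsilon^2)$. As $N\varepsilon^2\to0$, it follows that $|W_\pi(z_1)|/W_\pi(z_0)\to1$ for every $\pi$.

Let $\Pi_0$ be the set of $\pi$ with $b_{\pi(l)}=b_l$ for all $l$. For these permutations $W_\pi=W_{\rm id}$. There is $\kappa>0$ such that, for large $N$, we have $\log L_m(z_0)-\log L_l(z_0)\geq\kappa\varepsilon$ whenever $b_m>b_l$. For $s_0>0$ this follows by continuity, and for $s_0=0$ from $\log L_l(\varepsilon)=c_l\varepsilon+O(\varepsilon^2)$. Now
\[
\log W_\pi(z_0)=N\sum_{r\geq1}\ \sum_{l:\,b_l\geq r}\log L_{\pi(l)}(z_0),
\]
and every inner sum is maximal for the identity. If $\pi\notin\Pi_0$, then $\pi$ fails to preserve some set $\{l:b_l\geq r\}$. Hence $W_\pi(z_0)\leq e^{-\kappa N\varepsilon}W_{\rm id}(z_0)$. Therefore \eqref{eq:Psi} yields, for $z\in\{z_0,z_1\}$,
\[
\widehat{U_\sigma}(z)=W_{\rm id}(z)\Bigl(\psi(z)+O\bigl(e^{-\kappa N^{1/3}}\bigr)\Bigr),\qquad
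\psi=\sum_{\pi\in\Pi_0}\frac{H_{\pi(u)\pi(v)}^2}{2L_{\pi(u)}L_{\pi(v)}}.
\]
The function $\psi$ does not depend on $N$, is analytic near $s_0$, and vanishes at $s_0$. It is not identically zero, because its terms are non-negative on $\R$ and $H_{uv}\not\equiv0$. Thus $\psi(z)\sim a(z-s_0)^r$ with $a\neq0$ and $r\geq1$. Consequently
\[
|\widehat{U_\sigma}(z_1)|\big/\widehat{U_\sigma}(z_0)\longrightarrow|1+\ii|^r>1,
\]
which contradicts \eqref{eq:mod}.\qed
\end{proof}

For the converse we need to know that convolution powers remove the negative values of a function with a positive transform. On the integers this is a known extension of P\'olya's theorem, closely related to the work of D.\ Handelman \cite{Han}. We use the case of binary forms in Theorem 1.1 of C.\ Scheiderer and C.\ Tan \cite{ST}, which they attribute to De Angelis and to Handelman.

\begin{theorem}[\cite{ST}]\label{th:ST}
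Let $a(z)=a_0+\dots+a_mz^m$, where $m\geq1$ and all $a_j>0$. If a real polynomial $b$ is positive on $[0,\infty)$, then $a^Nb$ has non-negative coefficients for all large $N$.
\end{theorem}

The next lemma is a continuous counterpart. The second half of its proof uses the classical method of exponential tilting and local limit theorems (cf.\ \cite{Stone}).

\begin{lemma}\label{lm:smooth}
Let $\nu$ be a probability distribution with bounded support, neither endpoint of which is an isolated point of the support. Let $g$ be a continuous function with compact support, non-negative near both endpoints of its support. Assume that $\widehat g>0$ on $\R$, and that $(1+\tau^2)|\widehat g(s+\ii\tau)|$ is bounded for $\tau\in\R$ and $s$ in any compact set. Then $g*\nu^{*N}\geq0$ for all large $N$.
\end{lemma}

\begin{proof}
Let $[\alpha,\beta]$ be the convex hull of the support of $\nu$. We first treat the points $x$ for which $x/N$ is close to $\alpha$ or below it. By translation we may take $\alpha=0$.

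There are $u\in\R$ and $c,\delta>0$ such that $g\geq0$ on $(-\infty,u]$ and $g\geq c$ on $[u,u+\delta]$. Let $X_1,X_2,\dots$ be independent with distribution $\nu$. Put $Y_N=X_1+\dots+X_N$ and $G_N(y)=P(Y_N\leq y)$. Then
\begin{equation}\label{eq:end}
(g*\nu^{*N})(u+y)\geq c\,G_N(y)-(c+\|g\|_\infty)\,G_N(y-\delta).
\end{equation}
The number $\theta=\E(X_1;X_1\leq\delta)$ is positive, since $0$ is not isolated in the support. For $y>0$,
\[
y\,G_N(y)\geq\E(Y_N;Y_N\leq y)=N\,\E(X_1;Y_N\leq y)\geq N\theta\,G_{N-1}(y-\delta)\geq N\theta\,G_N(y-\delta).
\]
For $y\leq0$ we have $G_N(y-\delta)=0$. So the right side of \eqref{eq:end} is non-negative for all $y\leq N\theta c/(c+\|g\|_\infty)$. The endpoint $\beta$ is symmetric. Thus, for some $\eta>0$ and all large $N$, it remains to consider $x/N\in[\alpha+\eta,\beta-\eta]$.

Let $L(z)=\int e^{zy}\nu(dy)$. The function $L'/L$ is an increasing homeomorphism of $\R$ onto $(\alpha,\beta)$. Hence $x/N=L'(s)/L(s)$ for some $s$ in a fixed compact interval $J$. Let
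\[
\phi_s(\tau)=e^{-\ii\tau L'(s)/L(s)}\,\frac{L(s+\ii\tau)}{L(s)}.
\]
This is the characteristic function of a centred distribution with variance $v_s^2>0$. Fourier inversion gives
\begin{equation}\label{eq:inv}
2\pi e^{sx}L(s)^{-N}(g*\nu^{*N})(x)=\int_\R\widehat g(s+\ii\tau)\,\phi_s(\tau)^N\,d\tau.
\end{equation}
The support of $\nu$ lies in no arithmetic progression, so $|\phi_s(\tau)|<1$ for $\tau\neq0$. By Taylor's formula and compactness, for every $T$ there is $c_T>0$ with $|\phi_s(\tau)|\leq e^{-c_T\tau^2}$ on $J\times[-T,T]$. Rescaling $\tau$ by $\sqrt N$ and using dominated convergence, we get
\begin{equation}\label{eq:bulk}
\sqrt N\int_{-T}^T\widehat g(s+\ii\tau)\,\phi_s(\tau)^N\,d\tau\longrightarrow\frac{\sqrt{2\pi}\;\widehat g(s)}{v_s}\quad\text{uniformly on }J.
\end{equation}
The limit has a positive lower bound on $J$ that does not depend on $T$.

To estimate the rest of the integral, let $m=\lfloor N/2\rfloor$. Then $|\phi_s|^{2m}$ is the characteristic function of a symmetric distribution $\rho$, and
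\[
\int(1-|\tau|)_+\,|\phi_s(\xi+\tau)|^{2m}\,d\tau=\int\cos(\xi y)\Bigl(\frac{\sin(y/2)}{y/2}\Bigr)^2\rho(dy).
\]
This expression is largest at $\xi=0$, where it is $O(N^{-1/2})$ uniformly on $J$. So the integral of $|\phi_s|^N$ over any interval of length $1$ is at most $CN^{-1/2}$. By the decay of $\widehat g$, for $T\geq1$ the range $|\tau|>T$ contributes at most $C'T^{-1}N^{-1/2}$ to \eqref{eq:inv} in absolute value. Here $C'$ does not depend on $T$, $N$ or $s\in J$. Taking first $T$ and then $N$ large, we see from \eqref{eq:bulk} that \eqref{eq:inv} is positive.\qed
\end{proof}

We can now prove the main theorem. We say that a function changes sign finitely many times if $\R$ splits into finitely many intervals on each of which it is non-negative or non-positive.

\begin{theorem}\label{th:main}
Let $\mu_1,\dots,\mu_k$ be probability distributions with bounded supports, numbered so that their means are non-decreasing. Assume one of the following.
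\begin{enumerate}[\upshape(A)]
\item Each support is a set of at least two consecutive integers.
\item No support has an isolated endpoint (for instance, all $F_i$ are continuous), and each $F_i-F_j$ changes sign finitely many times.
\end{enumerate}
Then the following conditions are equivalent.
\begin{enumerate}[\upshape(i)]
\item $\mu^{(p)}\lcx\mu^{(q)}$ for all $p\prec q$ of sufficiently large degree.
\item $\mu$ satisfies condition $(M)$.
\item There is $n_0$ such that $R(\mu)\gcx0$ for all $n\geq n_0$ and all $R\in\K_{k,n}$.
\end{enumerate}
Under these conditions, \eqref{eq:rev} also holds in all large degrees.
\end{theorem}

\begin{proof}
By \eqref{eq:MK}, (iii) implies (i). By Lemma~\ref{lm:nec}, (i) implies (ii). The last sentence follows from (iii) and Theorem~\ref{th:rev}.

Assume (ii). By the numbering, each $h_i$ is either zero or satisfies $\widehat h_i>0$ on $\R$. We claim that
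\begin{equation}\label{eq:claim}
h_i*h_j*\mu_l^{*N}\geq0\quad\text{for all }i,j,l\text{ and all large }N.
\end{equation}
We may assume that $h_i$ and $h_j$ are non-zero.

In case (A), $h_i$ is constant on each interval $[m,m+1)$, $m\in\mathbb Z$, and
\[
\widehat h_i(s)=\frac{e^s-1}s\sum_mh_i(m)e^{sm}.
\]
So $\sum_mh_i(m)z^m$, divided by its lowest power of $z$, is a polynomial that is positive on $[0,\infty)$. Theorem~\ref{th:ST} gives $h_i*\mu_l^{*N}\geq0$ for large $N$. The same holds for $h_j$, and \eqref{eq:claim} follows.

In case (B), $h_i$ has constant sign near each endpoint of its support. It is non-negative there, since otherwise $\widehat h_i(s)$ would be negative as $s\to-\infty$ or as $s\to+\infty$. The same holds for $h_j$. Hence the continuous function $g=h_i*h_j$ is non-negative near both endpoints of its support. Moreover, $\widehat g=H_{i,i+1}H_{j,j+1}$ is positive on $\R$, and $z^2\widehat g(z)$ is bounded on vertical strips. So Lemma~\ref{lm:smooth} gives \eqref{eq:claim}.

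Fix $N$ for which \eqref{eq:claim} holds, and put $n_0=kN+2$. If an elementary form $d_id_jx^\gamma$ has degree at least $n_0$, then $\gamma_l\geq N$ for some $l$. Therefore $h_i*h_j*\mu^\gamma\geq0$, and Lemma~\ref{lm:U} yields (iii).\qed
\end{proof}

Thus, for these distributions, the whole family \eqref{eq:Muir} is equivalent to $(M)$ together with finitely many of its members.

We close with three examples for $k=3$. Put $g_{ij}=(F_i-F_j)*(F_i-F_j)$. For distributions on the integers, $g_{ij}$ is linear between consecutive integers. Its value at $m+1$ is the $m$th term of the convolution square of the sequence $(F_i-F_j)|_{\mathbb Z}$.

\begin{example}\label{ex:1}
Condition \eqref{eq:pair} is not necessary even if \eqref{eq:Muir} is required in all degrees. Let $\mu_1$ and $\mu_2$ have the masses $\frac1{18}(4,3,2,4,3,2)$ and $\frac1{18}(3,3,4,2,3,3)$ at $0,\dots,5$, and let $\mu_3=\mu_1*\delta_1$. At these points, $18(F_1-F_2)$, $18(F_1-F_3)$ and $18(F_2-F_3)$ take the values
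\[
(1,1,-1,1,1,0),\qquad(4,3,2,4,3,2),\qquad(3,2,3,3,2,2).
\]
The convolution square of the first sequence is $(1,2,-1,0,5,0,-1,2,1)$, so \eqref{eq:pair} fails. The convolutions of this square with the masses of $18\mu_1$ and $18\mu_2$ are
\begin{gather*}
(4,11,4,5,29,19,7,23,23,13,7,8,7,2),\\
(3,9,7,7,18,22,20,10,20,24,5,5,9,3).
\end{gather*}
Hence $g_{ij}*\mu_l\geq0$ for all $i,j,l$. By \eqref{eq:MK} and Lemma~\ref{lm:U}, \eqref{eq:Muir} holds in all degrees $n\geq3$. In degree $2$ it says that $g_{12}+g_{13}+g_{23}\geq0$. This is true, because the first eleven terms of the convolution square of the second sequence are at least $4$.
\end{example}

\begin{example}
The threshold for the degree in Theorem~\ref{th:main} must depend on $\mu$, even for fixed supports. Let $\mu_1$ be uniform on $\{0,1,2,3\}$, and let $\mu_3$ have the masses $\frac1{10}(1,2,3,4)$ on this set. Define $\mu_2$ on the same set by letting $F_1-F_2$ take the values $\varepsilon(1+\eta,-2,1)$ at $0,1,2$, where $0\leq\eta\leq1$.

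Fix $n_1$. For $\varepsilon=0$ and distinct $p\prec q$ of degree $n$, formula \eqref{eq:MK} shows that $U_{\mu^{(q)}-\mu^{(p)}}$ is positive at $1,\dots,3n-1$. For every $\varepsilon$, this function vanishes outside $(0,3n)$ and is linear between consecutive integers. So we can fix a small $\varepsilon>0$ such that, for all $\eta$, assumption (A) holds, $\mu_2\lst\mu_3$, and \eqref{eq:Muir} holds in all degrees $n\leq n_1$.

For $\eta=0$, the distributions $\mu_1\neq\mu_2$ have equal means. By Lemma~\ref{lm:nec}, \eqref{eq:Muir} fails in some degree greater than $n_1$. By continuity it still fails for small $\eta>0$, although $(M)$ then holds, since $(1-z)^2+\eta>0$. In particular, no finite set of Muirhead inequalities for three distributions implies all the others. For two distributions the inequality of degree $2$ does, by \cite{KR19}.
\end{example}

\begin{example}
Some assumption on the supports is needed in Theorem~\ref{th:main}. Take $\mu_1,\mu_2$ from Example~\ref{ex:1} and $\mu_3=\delta_{-1}$. Condition $(M)$ holds, because $\mu_3\lst\mu_1$, $\mu_3\lst\mu_2$, and $1+z-z^2+z^3+z^4>0$ for $z>0$. For $p=(N,1,1)$ and $q=(N,2,0)$ we have
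\[
6\,U_{\mu^{(q)}-\mu^{(p)}}=g_{12}*\delta_{-N}+g_{13}*\mu_2^{*N}+g_{23}*\mu_1^{*N}.
\]
The last two terms vanish on $(-\infty,-2]$, and the first is negative at $3-N$. Hence $\mu^{(p)}\lcx\mu^{(q)}$ fails for every $N\geq5$.
\end{example}

\end{document}
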